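# Auctioning Substitutes under Limited Information

Claude

*Autonomous unpublished manuscript*

**Abstract.** A seller has $m$ items and faces $n>m$ bidders with gross substitutes valuations. She knows only that the valuations are independent draws from a common distribution and that no item is worth more than 1. I show that her maximal regret is minimized by the Vickrey–Clarke–Groves auction with one random reserve price, common to all items, whose distribution is explicit. The result covers multi-unit auctions with decreasing marginal values and matching markets, and it extends the known solution for a single item. Auctions of the same family give the best possible revenue guarantee at every level of expected surplus. The proof splits regret across prices and shows that, at each price, identical items and unit demand are the worst case.

## 1 Introduction

Spectrum licences, advertising slots and emission permits are sold many at a time, often to bidders who regard them as substitutes. The usual approach to designing such a sale is to specify a prior over valuations and maximize expected revenue. A seller may have no such prior. Even with one, private information is multi-dimensional and optimal mechanisms are known only in special cases (Daskalakis, Deckelbaum and Tzamos 2017). In this paper the seller knows only a bound on values, and that bidders are drawn independently from one population. She minimizes her maximal *regret*: the expected gap between the surplus she could extract if she knew the valuations and the revenue she collects.

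For one item, Anunrojwong, Balseiro and Besbes (2022) proved that a second-price auction with a random reserve is optimal. The exact solutions I know for several items assume additive valuations and allow arbitrary correlation across bidders. The worst case then has a single serious bidder, and competition plays no role. To my knowledge the problem with independent bidders and interacting items has been open, even for identical units with decreasing marginal values.

I solve it for all gross substitutes valuations whenever there are more bidders than items. The seller should draw one reserve price, apply it to every item, and run the Vickrey–Clarke–Groves (VCG) auction. Her minimax regret is
$$\max_{0<r<1}\; nr\,\mathbb E\big[\max\{\ln (B/r),0\}\big],\qquad B\sim\mathrm{Beta}(m,n-m).$$
No other dominant-strategy mechanism has a better guarantee, whatever bundles or lotteries it offers. At the worst-case prior, even a Bayesian mechanism designed for that prior does no better.

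The method has a parallel on the bidder's side of the market. Kasberger and Woodward (2023) find minimax-regret bids in multi-unit auctions by splitting the problem into *conditional regrets*, one for each quantity. Each is maximized by a very simple residual supply curve, and the optimal bid balances bidding too high against bidding too low. Multi-dimensional values then cause no difficulty. I assign the seller one conditional regret for each price, find its simple worst case, and choose the reserve distribution to balance pricing too high against pricing too low.

The middle step needs a new argument. Kasberger and Woodward can restrict attention to a known profile of opposing bids. Here a known profile would consist of identical bidders, which is not the worst case. I instead prove a representation theorem: at any price, expected sales under any gross substitutes prior can be written, for all numbers of bidders $t\ge m$ at once, in terms of a single measure on $[0,1]$. It follows that identical items with unit demand generate the least competition for a given volume of sales.

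The solution also measures what competition is worth. With additive bidders, a large market lowers minimax regret from $m/e\approx0.368m$ to about $0.281m$. With general substitutes the saving is less than $1/(2e)$ in total, however many bidders there are.

The regret criterion is due to Savage (1951). Bergemann and Schlag (2008) solved the case of one buyer and one item. Koçyiğit, Rujeerapaiboon and Kuhn (2022), Koçyiğit, Kuhn and Rujeerapaiboon (2024) and Zhang (2022) treat several items with additive valuations. The closest work is Anunrojwong, Balseiro and Besbes (2022), and I follow it in using an equal-revenue worst case, pointwise maximization, and a differential equation for the reserve. A related literature compares revenue with the Bayesian optimum under regularity assumptions. It gives exact answers for two bidders and one item (Allouah and Besbes 2020; Hartline, Johnsen and Li 2020) and approximations in matching markets (Roughgarden, Talgam-Cohen and Yan 2020). The counting identity behind my representation theorem is borrowed from the theory of randomly sampled optimization problems (Gärtner and Welzl 2001; Campi and Garatti 2008, 2018).

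Section 2 sets out the model and Section 3 works through two items and three bidders. Section 4 derives conditional regret and its worst case. Section 5 gives the optimal auction and compares environments, and Section 6 concludes. Proofs not given in the text are in the appendix.

## 2 Model

There is a set $M$ of $m\ge1$ items, which the seller values at zero, and there are $n$ risk-neutral bidders with quasilinear utility. Write $X+j$ and $X-j$ for adding and removing an item, and $[t]=\{1,\dots,t\}$.

A function $v:2^M\to\mathbb R$ has the *gross substitutes* property if, for all $X,Y\subseteq M$ and $j\in X\setminus Y$,
$$v(X)+v(Y)\le\max\Big\{v(X-j)+v(Y+j),\ \max_{k\in Y\setminus X}\big[v(X-j+k)+v(Y+j-k)\big]\Big\}.\tag{1}$$
This is equivalent to the condition of Kelso and Crawford (1982); see Fujishige and Yang (2003). It includes additive valuations, unit-demand valuations, and concave functions of $|X|$. I use three standard facts, none of which requires monotonicity (Murota 2003, Chapter 6).

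**Observation 1 (Properties of substitutes).** *Gross substitutes functions are submodular. The property is preserved by adding an additive function. If $f$ and $g$ have the property, so does $X\mapsto\max_{Y\subseteq X}[f(Y)+g(X\setminus Y)]$.*

A *valuation* is a nondecreasing gross substitutes function with $v(\emptyset)=0$ and $v(\{j\})\le1$ for all $j$. Submodularity gives $v(X)\le|X|$. A *prior* $F$ is any distribution over valuations, and bidders' valuations are independent draws from $F$. A bidder's values for different items may be correlated in any way.

### 2.1 Regret

A mechanism maps reported valuations to a lottery over allocations and payments. Truthful reporting must be a dominant strategy and must give nonnegative expected utility at every profile. The mechanism cannot depend on $F$.

Let $\mathrm{Sur}(F)$ be the expected surplus of the efficient allocation, and let $\mathrm{Rev}(\mathcal A,F)$ be the expected revenue of mechanism $\mathcal A$. For $\lambda>0$ define
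$$L_\lambda(\mathcal A,F)=\lambda\,\mathrm{Sur}(F)-\mathrm{Rev}(\mathcal A,F),\qquad L^\star_\lambda(n,m)=\inf_{\mathcal A}\sup_F L_\lambda(\mathcal A,F).$$
Regret is the case $\lambda=1$. Other weights, as in Anunrojwong, Balseiro and Besbes (2023), will yield revenue guarantees.

### 2.2 Auctions with a reserve

For a set $I$ of bidders and a price $y\in[0,1]$, let
$$\Pi_y(I)=\max\sum_{i\in I}\big[v_i(X_i)-y|X_i|\big],$$
where the maximum is over disjoint bundles. Let $Q_y(I)$ be the smallest number of items allocated by a maximizer.

The *VCG auction with reserve $y$* selects a maximizer for $[n]$ and charges bidder $i$
$$v_i(X_i)-\big[\Pi_y([n])-\Pi_y([n]-i)\big].$$
It is truthful and individually rational for every $y$. Let $\mathcal A_\Phi$ be the mechanism that draws the reserve from a distribution function $\Phi$, independently of the reports.

Two summaries of the prior will matter:
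$$w_t(y)=\mathbb E\,Q_y([t]),\qquad c(y)=n\,w_{n-1}(y)-(n-1)\,w_n(y).$$
I call $w_t(y)$ *sales* with $t$ bidders and $c(y)$ *competition*. Lemma 1 will show that expected payments in excess of a reserve $\rho$ are $\int_\rho^1c(y)\,dy$.

## 3 Illustrative example

Let $m=2$, $n=3$ and $\lambda=1$. By Lemma 1 below, regret is the integral over prices of
$$\big(1-y\Phi'(y)\big)\,w_3(y)-\Phi(y)\,c(y).$$
A bad prior therefore combines high sales with low competition. Consider three candidates at a fixed price $y$.

*Case 1: identical items and unit demand.* Each bidder wants one item, either one, and is willing to pay more than $y$ with probability $q$. Then
$$(w_3,c)=(3q-q^3,\ 2q^3).$$
As $q$ varies this traces a convex curve with slope $2q^2/(1-q^2)$.

*Case 2: additive bidders.* With probability $q$ a bidder wants both items at price $y$, and otherwise wants neither. Then $w_3=2-2(1-q)^3$ and $c=6q^2-4q^3$.

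*Case 3: differentiated items.* Let $y=0.2$ and give the bidders unit demand. With probability $q$ a bidder values the items at $(1,\,0.3)$, and otherwise at $(0.3,\,0)$. The second item is sold only if two bidders of the first kind are present, so
$$w_1=1,\qquad w_2=1+q^2,\qquad w_3=1+3q^2-2q^3.$$
For $0<q<1/2$ the third bidder adds more to sales than the second. Sales thus need not be concave in the number of bidders, even with substitutes. This case can also come close to the curve of Case 1. At $q=0.9$ it has $(w_3,c)=(1.972,\,1.486)$, while Case 1 with the same sales has $c\approx1.467$.

Section 4 shows that no prior falls below the curve of Case 1. The seller can therefore work with that curve alone. She chooses $\Phi$ so that, at each price $y>r$, her line of constant regret is tangent to it at $q=r/y$. This gives
$$\Phi(y)=\frac{y^2\ln(y/r)}{y^2-r^2}-\frac12,\qquad r<y\le1.$$
The condition $\Phi(1)=1$ gives $r\approx0.244$. Minimax regret is $3r(1-r^2)\approx0.688$, compared with $2/e\approx0.736$ when bidders may be correlated.

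## 4 Regret in auctions for substitutes

### 4.1 Conditional regret

At a reserve $\rho$, regret turns out to be
$$\int_0^\rho\big[w_n(y)-w_n(\rho)\big]\,dy+\int_\rho^1\big[w_n(y)-c(y)\big]\,dy.$$
The first term is surplus destroyed because the reserve is too high. The second is rent left to the bidders because it is too low. Averaging over the reserve separates the problem across prices.

**Lemma 1 (Regret price by price).** *For almost every reserve $\rho$, the VCG auction has expected revenue $\rho\,w_n(\rho)+\int_\rho^1c(y)\,dy$. If $\Phi$ is an absolutely continuous distribution on $[0,1]$, then $L_\lambda(\mathcal A_\Phi,F)=\int_0^1R_y(\Phi,F)\,dy$, where*
$$R_y(\Phi,F)=\big(\lambda-y\Phi'(y)\big)\,w_n(y)-\Phi(y)\,c(y).$$

I call $R_y$ the *conditional regret* at price $y$.

### 4.2 The least competitive prior

Suppose that items are identical and each bidder wants one of them with probability $q$. Sales with $t$ bidders are then $W_t(q)=\mathbb E\min\{m,\mathrm{Bin}(t,q)\}$, and
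$$W_t'(q)=t\,\Pr\big(\mathrm{Bin}(t-1,q)<m\big).$$
Write $W=W_n$. Since $qW'=n(W_n-W_{n-1})$, competition is
$$C(q)=nW_{n-1}(q)-(n-1)W_n(q)=W(q)-qW'(q).$$

To compare other priors with this one, I use the way substitutes determine who wins. Let bidders have gross substitutes functions $u_i$ with $u_i(\emptyset)=0$, to be thought of as values net of the reserve. Let $U_I(X)$ be the largest total value obtainable by allocating some of the items in $X$ among the bidders in $I$, and let
$$p_j(I)=U_I(M)-U_I(M-j).$$
Say that a bidder $z\notin I$ is *blocked by $I$* if $u_z(\{j\})<p_j(I)$ for every item $j$. A bidder *wins* if the optimal allocation gives him a nonempty bundle.

**Lemma 2 (Winners and losers).** *Suppose that distinct allocations have distinct total values.*

*(a) For $I\subseteq J$, the optimal allocation for $J$ gives nothing to $J\setminus I$ if and only if every bidder in $J\setminus I$ is blocked by $I$.*

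*(b) Adding a bidder to $I$ does not lower any $p_j(I)$.*

*(c) Adding a bidder to $I$ does not raise the total number of items that the members of $I$ receive.*

These facts are familiar. The $p_j$ are the highest Walrasian prices of Gul and Stacchetti (1999), and (c) is the law of aggregate demand of Hatfield and Milgrom (2005). The appendix gives short proofs.

Their consequence here is that at most $m$ winners determine the outcome, and each remaining bidder is tested against them independently. Applying this to the number of unsold items, and to the number of items that a newcomer displaces, gives the main technical result.

**Theorem 1 (Representation of sales).** *For every prior $F$ and price $y$ there is a nonnegative measure $\nu$ on $[0,1]$ such that*
$$\nu([0,q])\le q\quad\text{for all }q\in[0,1],\qquad\text{and}\qquad w_t(y)=\int W_t'(q)\,\nu(dq)\quad\text{for all }t\ge m.$$

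Identical items with unit demand correspond to Lebesgue measure on an interval $[0,q]$. This measure places its mass as far to the left as the constraint allows.

Now let $n>m$. The curve $q\mapsto(W(q),C(q))$ has slope
$$h(q)=\frac{C'(q)}{W'(q)}=-\frac{qW''(q)}{W'(q)}.$$
Differentiating the binomial probability gives
$$\frac1{h(q)}=\frac{1}{m\binom{n-1}{m}}\sum_{k=0}^{m-1}\binom{n-1}{k}\Big(\frac{1-q}{q}\Big)^{m-k}.$$
Thus $h$ increases strictly from $0$ to $\infty$ on $(0,1)$, and the curve is convex. Every prior lies on or above each of its tangents.

**Corollary 1 (Worst case at each price).** *Let $n>m$. For every prior, every price $y$ and every $\hat q\in(0,1)$,*
$$h(\hat q)\,w_n(y)-c(y)\le h(\hat q)\,W(\hat q)-C(\hat q).$$

*Proof.* Let $\Psi=h(\hat q)W-C$. Theorem 1 applies to both $t=n-1$ and $t=n$, so the left side equals $\int\Psi'\,d\nu$.

On $[0,1)$ we have $\Psi'(q)=W'(q)\,[h(\hat q)-h(q)]$. On $[0,\hat q]$ both factors are nonnegative and nonincreasing, and on $[\hat q,1]$ we have $\Psi'\le0$. The positive part $(\Psi')_+$ is therefore nonincreasing. Since $\nu([0,q])\le q$ for all $q$,
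$$\int\Psi'\,d\nu\le\int(\Psi')_+\,d\nu\le\int_0^1(\Psi')_+\,dq=\Psi(\hat q).\qquad\blacksquare$$

## 5 Minimax-regret auctions

### 5.1 The optimal reserve

Let $n>m$ throughout this subsection. For $r\in(0,1)$, the *equal-revenue distribution* on $[r,1]$ has $\Pr(\theta\ge y)=r/y$. Let $F_r$ be the prior under which a bidder draws $\theta$ from this distribution and values every nonempty bundle at $\theta$.

The reserve distribution should make $F_r$ the worst case at all prices simultaneously. Define
$$H(q)=\frac1{W'(q)}\int_q^1\frac{W'(u)}u\,du,\qquad \Phi_r(y)=\begin{cases}0&\text{if }y\le r,\\ H(r/y)/H(r)&\text{if }r<y\le1.\end{cases}$$

**Lemma 3 (Balancing conditional regret).** *The function $H$ decreases strictly from $\infty$ to $0$ on $(0,1)$. Each $\Phi_r$ is an absolutely continuous distribution function. With $\lambda=1/H(r)$,*
$$\lambda-y\Phi_r'(y)=\Phi_r(y)\,h(r/y)\qquad\text{for }r<y<1.$$

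The matching lower bound is the argument of Myerson (1981): only the highest type has a positive virtual value.

**Lemma 4 (Revenue under equal-revenue values).** *Let $g$ be a nonnegative set function. Let bidder $i$ have valuation $\theta_i\,g$, where the $\theta_i$ are independent and equal-revenue on $[r,1]$. Any Bayesian incentive compatible and interim individually rational mechanism has expected revenue at most $\mathbb E\sum_{i:\theta_i=1}g(X_i)$, where $X_i$ is the bundle it gives to bidder $i$.*

**Theorem 2 (Minimax-regret auction).** *Let $n>m$ and $\lambda>0$, and let $r$ be the unique solution of $\lambda H(r)=1$. The VCG auction with a reserve drawn from $\Phi_r$ minimizes maximal $\lambda$-regret, and*
$$L_\lambda^\star(n,m)=(\lambda-1)\,W(r)+r\,W'(r).$$
*The prior $F_r$ is a worst case. At $F_r$, no Bayesian incentive compatible and interim individually rational mechanism has lower $\lambda$-regret.*

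*Proof.* Under $F_r$, for $0<y<1$, sales and competition are $W(q)$ and $C(q)$ at $q=\min\{1,r/y\}$. Let $F$ be any prior.

For $y<r$,
$$R_y(\Phi_r,F)=\lambda\,w_n(y)\le\lambda m=R_y(\Phi_r,F_r).$$
For $r<y<1$, Lemma 3 and Corollary 1 give
$$R_y(\Phi_r,F)=\Phi_r(y)\big[h(r/y)\,w_n(y)-c(y)\big]\le R_y(\Phi_r,F_r).$$
By Lemma 1, $F_r$ maximizes the $\lambda$-regret of $\mathcal A_{\Phi_r}$.

Under $F_r$, revenue at a reserve $\rho\in(r,1)$ is
$$\rho\,W(r/\rho)+\int_\rho^1C(r/y)\,dy.$$
Its derivative in $\rho$ vanishes because $C=W-qW'$, so it equals its limit $W(r)$ at $\rho=1$.

Now apply Lemma 4 with $g(X)=\mathbf 1\{X\ne\emptyset\}$. The number of bidders with $\theta_i=1$ is $\mathrm{Bin}(n,r)$, and at most $m$ of them can be served. No mechanism therefore earns more than $W(r)$ under $F_r$. Hence $(\mathcal A_{\Phi_r},F_r)$ is a saddle point.

Finally, substituting $u=r/y$ and integrating by parts,
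$$\mathrm{Sur}(F_r)=rm+\int_r^1W(r/y)\,dy=W(r)+r\int_r^1\frac{W'(u)}u\,du.\tag{2}$$
The last term is $rW'(r)H(r)=rW'(r)/\lambda$, which gives the stated value. ∎

The theorem holds for every subclass of valuations that contains the support of $F_r$. In particular, it solves the multi-unit problem with decreasing marginal values and the matching problem with unit demand. Since regret is an expectation, it also holds when bidders are independent and identically distributed conditional on an unknown state.

Varying $\lambda$ answers a second question. By (2), $\mathrm{Sur}(F_r)$ increases continuously from $0$ to $m$ as $r$ runs over $(0,1)$. Any lower bound on expected surplus in this range therefore equals $\mathrm{Sur}(F_r)$ for exactly one $r$.

**Corollary 2 (Optimal revenue guarantee).** *Let $n>m$. The auction $\mathcal A_{\Phi_r}$ earns at least $W(r)$ under every prior with $\mathrm{Sur}(F)\ge\mathrm{Sur}(F_r)$. No mechanism guarantees more on this set of priors.*

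*Proof.* Take $\lambda=1/H(r)$. Theorem 2 gives $\mathrm{Rev}(\mathcal A_{\Phi_r},F)\ge W(r)+\lambda\,[\mathrm{Sur}(F)-\mathrm{Sur}(F_r)]$. Under $F_r$, no mechanism earns more than $W(r)$. ∎

### 5.2 Comparison of environments

Set $\lambda=1$. The first comparison records what the seller can do without relying on competition. It adapts the argument of Bergemann and Schlag (2008).

**Comparison 1 (Correlation, and few bidders).** *For any $n$ and $m$, the VCG auction with $\Phi(y)=1+\ln y$ on $[1/e,1]$ has regret at most $m/e$ under every joint distribution of valuations. If arbitrary correlation is allowed, minimax regret is $m/e$. With independent, identically distributed bidders and $n\le m$,*
$$\frac{n\lfloor m/n\rfloor}{e}\le L_1^\star(n,m)\le\frac me,$$
*so minimax regret is $m/e$ whenever $n$ divides $m$.*

When there are more bidders than items, independence strictly helps. The gain is bounded, however.

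**Comparison 2 (The value of competition).** *Let $n>m$ and $B\sim\mathrm{Beta}(m,n-m)$. Then*
$$L_1^\star(n,m)=\max_{0<r<1}nr\,\mathbb E\big[\max\{\ln(B/r),0\}\big]\qquad\text{and}\qquad\frac{m-\frac12}{e}<L_1^\star(n,m)<\frac me.$$

The conclusion is different if the seller knows that valuations are additive.

**Comparison 3 (Additive bidders).** *If priors are restricted to additive valuations and $n\ge2$, minimax regret is $m\,L_1^\star(n,1)$.*

Anunrojwong, Balseiro and Besbes (2022) show that $L_1^\star(n,1)$ tends to about $0.281$. Competition among additive bidders thus saves a fixed amount on every item. Among substitutes it saves a fixed amount overall. Intuitively, additive bidders form $m$ thin markets, each with uncertain demand. Unit-demand bidders form one thick market, where demand can be kept just below supply with high probability.

## 6 Conclusion

With more bidders than items, one random reserve price added to the VCG auction is exactly optimal for a seller who faces independent gross substitutes bidders and has no prior. The problem remains tractable with multi-dimensional private information because regret separates across prices, and each price has the same simple kind of worst case.

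Three questions are not settled here. When $n<m$ and $n$ does not divide $m$, I have only the bounds of Comparison 1. The proof of Theorem 1 relies on gross substitutes, and I do not know whether Theorem 2 extends to all submodular valuations. Finally, I have assumed the same bound on the value of every item. Unequal bounds may call for unequal reserves.

## Appendix: Omitted proofs

### A.1 Analysis of conditional regret

*Proof of Lemma 1.* Fix the valuations. As a function of $y$, $\Pi_y(I)$ is the maximum of finitely many affine functions, and its right derivative is $-Q_y(I)$. Since $v(X)\le|X|$, we have $\Pi_1(I)=0$. Hence
$$\Pi_\rho(I)=\int_\rho^1Q_y(I)\,dy.$$
Taking $\rho=0$ gives $\mathrm{Sur}(F)=\int_0^1w_n(y)\,dy$.

For all but finitely many $\rho$, every maximizer allocates exactly $Q_\rho([n])$ items. The payments at such a reserve sum to
$$\rho\,Q_\rho([n])+\sum_{i=1}^n\Pi_\rho([n]-i)-(n-1)\,\Pi_\rho([n]).$$
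By Fubini's theorem, for almost every $\rho$ this holds almost surely. Its expectation is $\rho\,w_n(\rho)+\int_\rho^1c(y)\,dy$. Integrating against $\Phi'(\rho)\,d\rho$ gives
$$\mathrm{Rev}(\mathcal A_\Phi,F)=\int_0^1\big[y\,\Phi'(y)\,w_n(y)+\Phi(y)\,c(y)\big]\,dy.\qquad\blacksquare$$

*Proof of Lemma 2.* The function $U_I$ arises by combining the $u_i$ and the zero function as in Observation 1. It therefore has the gross substitutes property and is submodular.

(a) Suppose that every bidder in $J\setminus I$ is blocked by $I$. Consider an allocation that gives a nonempty set $Z$ of items to these bidders. Submodularity gives $u_z(X)\le\sum_{j\in X}u_z(\{j\})$, so their total value is less than $\sum_{j\in Z}p_j(I)$. Submodularity of $U_I$ gives
$$U_I(M\setminus Z)\le U_I(M)-\sum_{j\in Z}p_j(I).$$
The allocation is thus worth less than $U_I(M)$ and is not optimal.

Conversely, suppose that the optimum gives nothing to $J\setminus I$, so that its value is $U_I(M)$. Giving $j$ to some $z\in J\setminus I$, and allocating $M-j$ optimally among $I$, is a different allocation and hence strictly worse. Therefore $u_z(\{j\})<p_j(I)$.

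(b) Let the new bidder $z$ receive $Z$ in an optimal allocation of $M-j$ among $I+z$. Then
$$U_{I+z}(M)-U_{I+z}(M-j)\ge U_I(M\setminus Z)-U_I\big((M\setminus Z)-j\big)\ge p_j(I),$$
where the last step is submodularity.

(c) The claim is trivial for $I=\emptyset$. Otherwise, let $f(X)$ be the largest value from allocating exactly the set $X$ among $I$. By Observation 1, $f$ satisfies (1). For $A\subseteq M$, let $X(A)$ be the unique maximizer of $f$ over subsets of $A$. The members of $I$ receive $X(M)$ before the addition, and $X(M\setminus Z)$ afterwards, where $Z$ is the newcomer's bundle. It suffices to show that $|X(A-j)|\le|X(A)|$ for $j\in A$.

Put $X=X(A)$ and $Y=X(A-j)$. If $j\notin X$, then $Y=X$. If $j\in X$, then (1) gives sets $X'\subseteq A-j$ and $Y'\subseteq A$ with
$$|X'|\le|X|\qquad\text{and}\qquad f(X)+f(Y)\le f(X')+f(Y').$$
Optimality gives $f(X')\le f(Y)$ and $f(Y')\le f(X)$, so both hold with equality. By uniqueness $Y=X'$, and hence $|Y|\le|X|$. ∎

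*Proof of Theorem 1.* Fix $F$ and $y$, and draw an infinite independent sequence of valuations from $F$.

*Step 1: removing ties.* For $0<\eta<1/m$, let
$$u_i(X)=v_i(X)-(y+\eta)|X|+\eta^2\sum_{j\in X}\xi_{ij},$$
where the $\xi_{ij}$ are uniform on $[0,1]$, independent of each other and of the valuations. The $u_i$ are independent and identically distributed gross substitutes functions. Almost surely, distinct allocations have distinct total values, so Lemma 2 applies.

In Steps 2 to 4, $w_t$ denotes the expected number of items allocated by the optimum for $u_1,\dots,u_t$.

*Step 2: a moment formula.* Let $f$ be a bounded, nonnegative, measurable and symmetric function of finite lists of bidders' functions. Let $f_t$ be its expected value at the list of winners among $[t]$. I claim that there is a finite nonnegative measure $\sigma_f$ on $[0,1]$ with
$$f_t=\binom tm\int(1-q)^{t-m}\,\sigma_f(dq)\qquad\text{for all }t\ge m,\tag{3}$$
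where $0^0=1$.

Let $E_k$ be the event that bidders $1,\dots,k$ all win when they are the only bidders. Let $\beta_k$ be the probability, given $u_1,\dots,u_k$, that a fresh bidder is not blocked by $[k]$. By Lemma 2(a), the set of winners among $[t]$ is $[k]$ exactly when $E_k$ occurs and each of the other $t-k$ bidders is blocked by $[k]$. There are at most $m$ winners, so symmetry and independence give
$$f_t=\sum_{k=0}^m\binom tk\,\mathbb E\big[\mathbf 1_{E_k}\,f(u_1,\dots,u_k)\,(1-\beta_k)^{t-k}\big].$$
The term $k=m$ already has the form (3). For $k<m\le t$ and $\beta\in[0,1]$, the Beta integral gives
$$\binom tk(1-\beta)^{t-k}=\binom tm\int_\beta^1 m\binom{m-1}{k}(q-\beta)^{m-k-1}(1-q)^{t-m}\,dq.$$
The factor multiplying $(1-q)^{t-m}$ inside the integral is nonnegative, bounded and free of $t$. This proves (3).

*Step 3: constructing $\nu$.* For a list $I$ of bidders, let $D(I)$ be the expected fall in the total number of items that they receive when a fresh bidder joins them. By Lemma 2(c), $0\le D\le m$.

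Suppose that $I$ is the set of winners among $[t]$, and that bidder $t+1$ joins. By Lemma 2(a) and (b), the losers are blocked by $I+(t+1)$. By (a) again, the optimum for $[t+1]$ is the optimum for $I+(t+1)$. Thus $D_t$ is the expected fall in the number of items received by all of $[t]$. By symmetry,
$$D_t=w_t-\frac t{t+1}\,w_{t+1}.$$
Dividing by $t$ and using (3),
$$\frac{w_t}t-\frac{w_{t+1}}{t+1}=\frac1m\binom{t-1}{m-1}\int(1-q)^{t-m}\,\sigma_D(dq)\qquad\text{for }t\ge m.$$

The left side is summable over $t$, so $\sigma_D$ has no mass at $0$. Define $\nu(dq)=\sigma_D(dq)/(mq^m)$ on $(0,1]$. The quantity $\binom{s-1}{m-1}q^m(1-q)^{s-m}$ is the probability that the $m$-th success in Bernoulli($q$) trials occurs at trial $s$. Summing over $s\ge t$, and using $w_s/s\to0$, gives
$$\frac{w_t}t=\int\Pr\big(\mathrm{Bin}(t-1,q)<m\big)\,\nu(dq)\qquad\text{for }t\ge m.\tag{4}$$
This is the required formula for $w_t$. At $t=m$ it also gives $\nu([0,1])=w_m/m\le1$.

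*Step 4: bounding $\nu$.* Write $G(q)=\nu([0,q])$. For $t>m$, let $B_t\sim\mathrm{Beta}(m,t-m)$, so that
$$\Pr(B_t>q)=\Pr\big(\mathrm{Bin}(t-1,q)<m\big).$$
Then (4) says that $w_t=t\,\mathbb E\,G(B_t)$. Also $t\,\mathbb E B_t=m$. Writing out the density of $B_t$,
$$m-w_t=(t-m)\binom tm\int_0^1 m\,q^{m-1}\big[q-G(q)\big](1-q)^{t-m-1}\,dq.$$

Next apply (3) with $f$ equal to the number of items that the winners leave unallocated, and call the resulting measure $\tau$. Since $(1-\beta)^{s}=s\int_\beta^1(1-q)^{s-1}dq$ for $s\ge1$,
$$m-w_t=(t-m)\binom tm\int_0^1\tau([0,q])\,(1-q)^{t-m-1}\,dq.$$

Both formulas hold for every $t>m$. The bounded function $m\,q^{m-1}[q-G(q)]-\tau([0,q])$ is therefore orthogonal to all polynomials, and so vanishes almost everywhere. Since $\tau$ is nonnegative, $G(q)\le q$ for almost every $q$. As $G$ is nondecreasing, the inequality holds for every $q<1$. Step 3 gives it at $q=1$.

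*Step 5: letting $\eta\to0$.* Fix $t$ and the valuations. For all sufficiently small $\eta$, the optimum for $u_1,\dots,u_t$ attains $\Pi_y([t])$. Among such allocations it uses the fewest items, because an extra item costs $\eta$ and the total noise is at most $m\eta^2<\eta$. By bounded convergence, the perturbed $w_t$ tends to $w_t(y)$.

The measures $\nu$ have mass at most 1 on a compact interval, so they converge weakly along some sequence $\eta\to0$. The limit has mass at most 1. It gives each relatively open set $[0,q')$ mass at most $q'$, and hence satisfies $\nu([0,q])\le q$ for all $q$. Each $W_t'$ is continuous, so (4) passes to the limit. ∎

### A.2 Analysis of the optimal auction

*Proof of Lemma 3.* Because $n>m$, we have $W'(1)=0$. Because $h$ is strictly increasing, for $q\in(0,1)$,
$$h(q)\int_q^1\frac{W'(u)}u\,du<\int_q^1\frac{h(u)\,W'(u)}u\,du=-\int_q^1W''(u)\,du=W'(q).$$
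Thus $h(q)H(q)<1$. Differentiating the definition of $H$ gives
$$qH'(q)=h(q)H(q)-1<0.$$
As $q\to1$, $H(q)<1/h(q)\to0$. As $q\to0$, $H(q)\to\infty$, since $W'(0)=n$.

It follows that $\Phi_r$ is continuous and nondecreasing, is continuously differentiable on $(r,1)$, and has $\Phi_r(1)=1$. It is therefore an absolutely continuous distribution function. With $q=r/y$ and $\lambda=1/H(r)$,
$$y\,\Phi_r'(y)=-\lambda\,qH'(q)=\lambda-\Phi_r(y)\,h(q).\qquad\blacksquare$$

*Proof of Lemma 4.* Let $x_i(\theta)=\mathbb E[g(X_i)\mid\theta_i=\theta]$. Incentive compatibility makes bidder $i$'s interim utility convex in $\theta$, with derivative $x_i$ almost everywhere. By individual rationality, this utility is at least $\int_r^\theta x_i(y)\,dy$. His expected utility is therefore at least $\int_r^1(r/y)\,x_i(y)\,dy$.

The type has density $r/y^2$ on $[r,1)$ and an atom of mass $r$ at 1. His expected value for what he receives is thus
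$$r\,x_i(1)+\int_r^1\frac ry\,x_i(y)\,dy.$$
His expected payment is the difference, which is at most $r\,x_i(1)=\mathbb E[\mathbf 1\{\theta_i=1\}\,g(X_i)]$. Summing over bidders completes the proof. ∎

### A.3 Comparison of environments

*Proof of Comparison 1.* At reserve $y$, bidder $i$ pays at least $y|X_i|$, since
$$\Pi_y([n])-\Pi_y([n]-i)\le v_i(X_i)-y|X_i|.$$
With reserve density $1/y$ on $[1/e,1]$, revenue at any profile is therefore at least $\int_{1/e}^1Q_y([n])\,dy$. Efficient surplus is $\int_0^1Q_y([n])\,dy$. The difference is at most $m/e$.

For the lower bounds take $r=1/e$, so that an equal-revenue type has mean $2/e$.

If correlation is allowed, give one bidder the valuation $\theta|X|$ and all others the valuation zero. Expected surplus is $2m/e$. Lemma 4, applied to that bidder, bounds revenue by $m/e$.

If bidders are independent and $n\le m$, give bidder $i$ the valuation $\theta_i\min\{|X|,d\}$, with $d=\lfloor m/n\rfloor$. Expected surplus is $2nd/e$, and Lemma 4 bounds revenue by $nd/e$. ∎

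*Proof of Comparison 2.* For every $r\in(0,1)$, Lemma 4 and (2) show that every mechanism has regret at least $r\int_r^1W'(u)\,du/u$ under $F_r$. Theorem 2 shows that this bound equals $L_1^\star(n,m)$ for one value of $r$. Since $W'(u)=n\Pr(B>u)$, the bound equals $nr\,\mathbb E[\max\{\ln(B/r),0\}]$. This proves the formula.

For all $r,b>0$ we have $r\max\{\ln(b/r),0\}\le b/e$, with equality only if $b=er$. As $B$ has a density,
$$L_1^\star(n,m)<\frac{n\,\mathbb EB}{e}=\frac me.$$

For the lower bound, choose $r=\exp(\mathbb E\ln B-1)$. Then $L_1^\star(n,m)\ge nr\,\mathbb E\ln(B/r)=nr$. By convexity of $1/x$,
$$-\mathbb E\ln B=\sum_{k=m}^{n-1}\frac1k\le\ln\frac{n-\frac12}{m-\frac12}.$$
Hence
$$L_1^\star(n,m)\ge\frac ne\cdot\frac{m-\frac12}{n-\frac12}>\frac{m-\frac12}{e}.\qquad\blacksquare$$

*Proof of Comparison 3.* Sell each item separately by the optimal one-item auction. This is truthful for additive bidders. The values for any one item are independent and identically distributed across bidders, so regret is at most $m\,L_1^\star(n,1)$.

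For the lower bound, give bidder $i$ the valuation $\theta_i|X|$, where the $\theta_i$ follow the worst-case equal-revenue distribution for one item. Expected surplus is $m\,\mathbb E\max_i\theta_i$. By Lemma 4, revenue is at most $m\,[1-(1-r)^n]$. Each is $m$ times its one-item counterpart, so regret is at least $m\,L_1^\star(n,1)$. ∎
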